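\documentclass[aps,prd,nofootinbib,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Coldness of Primordial Black Hole Remnant Dark Matter\\ from a Sum Rule for Hawking Radiation Recoil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hawking recoil of black hole remnants has been used to estimate that, if they are the dark matter, the non-commutative scale is $\lambda\sim100$ Planck lengths. It was later noted that remnants are cold if evaporation stops before nucleosynthesis. We show that the dark matter abundance itself gives a much stronger result. For any mass function and any expansion history with $p\le\rho/3$, it bounds the $5/3$ moment of the scale factor at evaporation. The exponent is optimal, and so is the constant up to a factor $6/7$. Under stated conditions on the emission, and for $1\le\lambda\le10^7$, non-commutative remnants formed before redshift $10^8$ have a mean recoil speed below $2\times10^{-15}\lambda^{-2/5}c$ today. At $\lambda=1$ this improves on the nucleosynthesis bound by four orders of magnitude. With no restriction on the epoch of evaporation, fewer than one remnant in $10^{14}$ can have a Galactic recoil speed. The bounds include the infinitely long approach to zero temperature, during which the recoil speed can decay more slowly than the inverse scale factor.
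\end{abstract}

\maketitle

\section{Hawking Recoil and Remnant Dark Matter}\label{intro}

So far dark matter has been detected only through its gravity, and candidates with no other interaction remain of interest. One of the oldest is the remnant that a primordial black hole may leave if quantum gravity halts its evaporation \cite{MacGibbon}. Non-commutative models give a concrete example \cite{NSS}. The source is smeared over $\lambda$ Planck lengths, so that the Hawking temperature peaks at a value $T_m$, at mass $M_m$, and then falls to zero as the mass approaches a minimum $M_0$.

Each Hawking quantum kicks the black hole in a random direction \cite{Page80,NVW}. Kov\'a\v{c}ik \cite{Kovacik} found that a Planckian remnant can acquire a tenth of the speed of light in this way, and questioned whether it could be cold dark matter. Di Gennaro and Ong \cite{DGO} observed that this speed scales as $1/\lambda$. Matching it to the Galactic speed of $218$--$246$ km/s, they inferred $\lambda\sim10^2$. They left open the effect of the time taken to cool from $T_m$ to zero.

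Lehmann and Profumo \cite{LP} then pointed out that the kick is redshifted. If evaporation halts before big bang nucleosynthesis (BBN), at scale factor $a_{\rm BBN}\approx2.5\times10^{-10}$, a kick $v_r$ is reduced to less than $v_ra_{\rm BBN}$ today. To our knowledge this is the best general bound on the recoil. More recently Ghosh \cite{Ghosh} treated the recoil with exact four-momentum conservation, and stressed that the random walk takes place in the velocity.

A separate line of work concerns the abundance. For black holes of a single initial mass, Planckian remnants can be all of the dark matter only if that mass is below about $10^6$ g, since heavier parents make too much radiation per remnant \cite{CGL,CKSY}. The recent analysis of Dierckx, Clesse and Vidotto \cite{DCV} confirms this and leaves extended mass functions for future work. Constraints can be added linearly over a mass function when the background is fixed \cite{CRTVV}. Here, however, the black holes may dominate the Universe, and a broad mass function changes the expansion law itself \cite{stasis}.

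In this work we start from the same energy budget and make three improvements. Firstly, we turn it into a two-sided sum rule that holds for any mass function and includes the backreaction on the expansion. Secondly, we deduce bounds on the recoil speed and the free-streaming length that make no use of BBN. Lastly, we drop the assumption that evaporation halts, which fails for a zero-temperature remnant, and bound the effect of all the late quanta.

We set $G=c=\hbar=k_B=1$ and $a=1$ today. For numerical values we use $H_0=1.18\times10^{-61}$, $\Omega_c=0.264$ and $\Omega_r=9.2\times10^{-5}$ \cite{Planck}, with neutrinos counted as radiation. Angle brackets denote an average over the remnants, and
\begin{equation}
\|X\|:=\langle|X|^{5/3}\rangle^{3/5}\ \ge\ \langle|X|\rangle .
\end{equation}
The sum rule is derived in Sec.(\ref{sum}) and applied to the Gaussian model in Sec.(\ref{main}). Other models are treated in the Appendix.

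\section{A Sum Rule for the Epoch of Evaporation}\label{sum}

Fix a mass $M_s$ above which the black hole is effectively Schwarzschild; we take $M_s=10\lambda$. A given hole forms at scale factor $a_f$ with mass $M_i>M_s$, and reaches $M_s$ at time $t_e$ and scale factor $a_e$. These quantities may vary from hole to hole. We assume the following.
\begin{enumerate}
\item[(a)] The Universe is flat and expanding. Holes heavier than $M_s$ are pressureless, and from the time the first hole forms everything else obeys $p\le\rho/3$. The components may exchange energy. Early matter domination, entropy injection and periods of vacuum domination are all allowed.
\item[(b)] Above $M_s$ the mass follows its mean evolution, with $-\dd M/\dd t\ge\xi/M^2$ for a constant $\xi$. We call the case of equality the Schwarzschild law. Accretion and mergers are neglected.
\item[(c)] The holes are primordial, in the sense that $a_f\le\epsilon a_e$ with $\epsilon\ll1$.
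\end{enumerate}

Let $h:=a^2H$. The Friedmann equation and the conservation of the total energy give
\begin{equation}
\frac{\dd h^2}{\dd a}=\frac{8\pi}{3}a^3(\rho-3p), \label{dh}
\end{equation}
so $h$ never decreases. Choose any time $t_1$ and consider the holes with $t_e\le t_1$. Let $n$ be their comoving number density. For each of them set $m:=(M^3-M_s^3)^{1/3}$ between formation and $t_e$, and $m:=0$ otherwise. Define
\begin{equation}
y(a):=\frac{8\pi n}{3}\int_0^a\langle m\rangle\,\dd a',\qquad f:=\frac{y(a_1)}{h_1^2}.
\end{equation}
By (a), $\rho-3p\ge n\langle m\rangle/a^3$. Eq.\eqref{dh} then gives
\begin{equation}
y(a)\le h(a)^2,\qquad f\le1. \label{budget}
\end{equation}
An integration by parts turns $\int m\,\dd a$ into $\int a\,|\dd m|$, up to a small term from formation. Thus $f$ is essentially the share of the density at $t_1$ supplied by redshifted Hawking radiation.

Now define
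\begin{equation}
B:=\int_0^1(1-x^2)^{1/3}\dd x=\frac{\sqrt\pi\,\Gamma(4/3)}{2\,\Gamma(11/6)}\approx0.841,\qquad
K:=\frac{8\pi n}{3}\left(\frac{3\xi}{2}\right)^{1/3}B,\qquad
a_*^{5/3}:=\frac{h_1^{7/3}}{K}.
\end{equation}
The sum rule is
\begin{equation}
\boxed{\ \frac67f^{7/6}\ \le\ \frac{\langle a_e^{5/3}\rangle}{a_*^{5/3}}\ \le\ \frac{f}{1-\epsilon/B}\ } \label{rule}
\end{equation}
The upper bound needs only (a)--(c). The lower bound holds for the Schwarzschild law.

To prove it, note that $\dd t=a\,\dd a/h$. Since $h$ is nondecreasing, for $t<t_e$ we have
\begin{equation}
\frac{a_e^2-a^2}{2h_e}\le t_e-t\le\frac{a_e^2-a^2}{2h(a)}, \label{clock}
\end{equation}
where $h_e:=h(a_e)$. Assumption (b) gives $m^3\ge3\xi(t_e-t)$. The left inequality in Eq.\eqref{clock} and assumption (c) therefore imply, for each hole,
\begin{equation}
\int m\,\dd a\ge\left(\frac{3\xi}{2h_e}\right)^{1/3}\int_{\epsilon a_e}^{a_e}(a_e^2-a^2)^{1/3}\dd a
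\ge\left(\frac{3\xi}{2h_e}\right)^{1/3}(B-\epsilon)\,a_e^{5/3}. \label{cost}
\end{equation}
Averaging, and using $h_e\le h_1$, we get $fh_1^2\ge K(1-\epsilon/B)h_1^{-1/3}\langle a_e^{5/3}\rangle$. This is the upper bound.

For the Schwarzschild law $m^3=3\xi(t_e-t)$, and the right inequality in Eq.\eqref{clock} gives $h^{1/3}m\le(3\xi/2)^{1/3}(a_e^2-a^2)^{1/3}$. Together with Eq.\eqref{budget},
\begin{equation}
\frac67(fh_1^2)^{7/6}=\int y^{1/6}\dd y\le\int h^{1/3}\dd y
=\frac{8\pi n}{3}\left\langle\int h^{1/3}m\,\dd a\right\rangle\le K\langle a_e^{5/3}\rangle .
\end{equation}
This is the lower bound. From now on we drop $\epsilon$,\footnote{A hole that forms with a fraction $\gamma$ of the horizon mass and obeys the Schwarzschild law has $(a_e/a_f)^2\ge2H_f(t_e-t_f)\approx\gamma M_i^2/(3\xi)$. For $\gamma=0.2$ and $M_i\ge1$ g this gives $\epsilon<10^{-5}$. Even $\epsilon=1/2$ would weaken the bound on $\|a_e\|$ by less than a factor of two.} so that $\|a_e\|\le a_*$.

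The bound is nearly attained. Suppose the Universe contains only these holes and radiation with $p=\rho/3$. Since $M\le m+M_s$, Eq.\eqref{dh} gives $1-f\le(h_i^2+8\pi nM_sa_1/3)/h_1^2$, where $h_i$ is the initial value of $h$. The right side is negligible if the holes reheat the Universe and $t_1$ lies deep in the radiation era. Then $f\approx1$, and
\begin{equation}
0.91\,a_*\le\|a_e\|\le a_*
\end{equation}
\emph{whatever the mass function}. With the particle thresholds of the Standard Model, black hole reheating gives $f\ge0.38$, and the lower limit becomes $0.46\,a_*$.\footnote{A bath of comoving entropy $S$ has $a^4\rho=Cg_*g_s^{-4/3}S^{4/3}$ with $C$ constant, and injected heat obeys $a\,\dd Q=Cg_s^{-1/3}\dd(S^{4/3})$. If the holes supply the entropy, then $g_s\le106.75$ and the final values $g_*=3.38$, $g_s=3.93$ give $f\ge106.75^{-1/3}\,3.93^{4/3}/3.38\approx0.387$.}

The exponent $5/3$ cannot be raised. Let a small fraction of the holes evaporate near $a_1\gg a_*$ and supply $f=1/2$, while the rest evaporate very early. By Eq.\eqref{rule} this fraction is of order $(a_*/a_1)^{5/3}$. For $\nu>5/3$ we then have $\langle a_e^\nu\rangle/a_*^\nu\sim(a_1/a_*)^{\nu-5/3}$, which grows without bound as $a_1/a_*$ increases.

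If the remnants are the dark matter, then $8\pi nM_0/3=\Omega_cH_0^2$, and
\begin{equation}
a_*^{5/3}=\frac{M_0\,h_1^{7/3}}{B\,(3\xi/2)^{1/3}\,\Omega_cH_0^2}.
\end{equation}
Two choices of $t_1$ are useful. If the remnants are in place by $a_1=10^{-8}$, which is a weaker requirement than that of \cite{LP}, then $h_1=H_0\sqrt{\Omega_r}$. Such holes emit all Standard Model particles, so $\xi\approx4\times10^{-3}$ \cite{HKM}. Alternatively we may take $t_1$ to be today, which places no restriction on when the remnants appeared. Then $h_1=H_0$, and we use the conservative value $\xi=2\times10^{-4}$ for neutrinos, photons and gravitons \cite{Page76}. The results are
\begin{equation}
a_*=\begin{cases}6.7\times10^{-15}\,M_0^{3/5}, & a_1=10^{-8},\\[2pt] 8.1\times10^{-12}\,M_0^{3/5}, & a_1=1.\end{cases} \label{astar}
\end{equation}
As a check, $M_0=1$ and $f\approx0.4$ in the first case give a plasma temperature of $20$--$30$ GeV. This is when holes of $10^6$ g evaporate, in agreement with the single-mass result \cite{DCV}.

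\section{Recoil Speed of the Dark Matter in Non-Commutative Models}\label{main}

We consider the Gaussian model of \cite{NSS}, labeled $\alpha=2$ in \cite{DGO}. In terms of the horizon radius $r$,
\begin{equation}
M=\frac{r}{2g(r)},\qquad T=\frac{1}{4\pi r}\left(1-\frac{rg'}{g}\right),\qquad
g(r)=\operatorname{erf}\!\left(\frac{r}{2\lambda}\right)-\frac{r}{\lambda\sqrt\pi}\,e^{-r^2/4\lambda^2}.
\end{equation}
The remnant has $r_0=3.022\lambda$ and\footnote{This agrees with \cite{NSS}. The value $1.687\lambda$ tabulated in \cite{DGO} is smaller by a factor $\Gamma(3/2)$.} $M_0=1.904\lambda$. The peak lies at $r_m=4.77\lambda$, with $M_m=2.41\lambda$ and $T_m=1.493\times10^{-2}/\lambda$.

A massless quantum that takes the mass from $M$ to $M'$ gives the hole a rapidity $\eta=\ln(M/M')$. A massive quantum gives less. As in \cite{Kovacik,DGO}, we take the directions $\mathbf n_k$ of the kicks to be independent and isotropic, and add them non-relativistically. Each kick is then redshifted, so the recoil velocity is
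\begin{equation}
\mathbf v(t)=\sum_{t_k\le t}\frac{a(t_k)}{a(t)}\,\eta_k\,\mathbf n_k. \label{walk}
\end{equation}
The sum includes the quanta emitted before the temperature peak.

The thermal description fails close to extremality, where a single quantum carries much of the excess energy $E:=M-M_0$ \cite{Preskill,BK,BIPU}. Below $M_s$ we therefore treat the mass as a Markov jump process, with rates that depend only on $M$. We need two conditions on the emission. An overbar denotes the mean over the emission histories of one hole.
\begin{enumerate}
\item[(d)] Let $\delta:=M-M'$ and $\Delta:=1/M'-1/M$. At every mass the next emission obeys $\overline{\delta\Delta}\le\omega_*\overline{\Delta}$, where $\omega_*:=\kappa T_m$.
\item[(e)] For $M_0<M\le M_s$ the mean rate of mass loss obeys $P(E)\ge q\min(E^2/\lambda^4,\ \lambda^2E^4)$, where $q$ is a positive number.
\end{enumerate}
For $\delta\ll M$, condition (d) limits the energy-weighted mean energy of a quantum. The Schwarzschild greybody results of \cite{Ghosh} correspond to $3.8T$, $4.9T$ and $6.3T$ for spins $0$, $1/2$ and $1$. Fermions dominate the emission, so we quote numbers for $\kappa=5$.

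Condition (e) is a weak form of the Stefan--Boltzmann law. Near the remnant $T^2\propto E/\lambda^3$, so $r_0^2T^4\propto E^2/\lambda^4$. The second entry applies when $E<T$, because no quantum can carry more than $E$. At $M_s$ the ratio $P\lambda^4/E^2$ is at least $3\times10^{-8}$, and near the remnant the Stefan--Boltzmann value is about $10^{-4}$ for one scalar with cross section $4\pi r_0^2$. We quote numbers for $q=10^{-8}$.

Let $W(E)$ be the mean of $\sum\eta_k^2$ over all future emissions of a hole with excess energy $E$. Since $\ln x\le(x-1)/\sqrt x$ for $x\ge1$, we have $\eta^2\le\delta\Delta$. The $\Delta$'s telescope, so (d) gives $W\le\omega_*(1/M_0-1/M)$. Also $\sum\eta_k\le\ln(M/M_0)\le E/M_0$. Hence
\begin{equation}
W\le v_r^2:=\frac{\kappa T_m}{M_0}\approx\left(\frac{0.198}{\lambda}\right)^2,\qquad
W(E)\le\frac{E\min(E,\omega_*)}{M_0^2}. \label{W}
\end{equation}
Relativistic corrections to Eq.\eqref{walk} are of relative order $v_r^2$.

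Let $s_k:=\max(t_k-t_e,0)$ be the delay of the $k$-th quantum. Because $\dd(a^2)/\dd t=2h$ is nondecreasing, for $t_k\le t$ we have $a(t_k)^2\le a_e^2+a^2\min(1,2Hs_k)$, with $a$ and $H$ evaluated at $t$. The cross terms in the square of Eq.\eqref{walk} average to zero, so
\begin{equation}
\overline{v^2}(t)\le v_r^2\,\frac{a_e^2}{a^2}+D(H),\qquad
D(H):=\overline{\textstyle\sum_k\eta_k^2\min(1,2Hs_k)}. \label{single}
\end{equation}
The second term accounts for the infinite cooling time. With $E_s:=M_s-M_0$, it satisfies
\begin{equation}
M_0^2D(H)\le\frac{2H}{q}\lambda^4\omega_*\left(1+\ln\frac{E_s}{\omega_*}\right)+3\left(\frac{2H}{q\lambda^2}\right)^{2/3}. \label{tail}
\end{equation}

To see this, fix a threshold $E_c$ and let $s_c$ be the first delay at which $E\le E_c$. By Eq.\eqref{W}, the quanta emitted after $s_c$ contribute at most $E_c^2/M_0^2$ to $D$. By the Markov property, the others contribute at most
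\begin{equation}
2H\,\overline{\sum_{s_k\le s_c}\eta_k^2s_k}
=2H\,\overline{\int_0^{s_c}\dd s\sum_{s<s_k\le s_c}\eta_k^2}
\le2H\,\overline{\int_0^{s_c}W(E(s))\,\dd s}.
\end{equation}
Eq.\eqref{W} and condition (e) give $W/P\le w$, where
\begin{equation}
w(E):=\frac{1}{qM_0^2}\left[\lambda^4\min\left(1,\frac{\omega_*}{E}\right)+\frac{1}{\lambda^2E^2}\right]
\end{equation}
is decreasing. Put $\phi(E):=\int_0^Ew(\max(E',E_c))\,\dd E'$. A jump of size $\delta$ from $E>E_c$ lowers $\phi$ by at least $w(E)\delta$, so $\phi$ falls at a mean rate of at least $wP\ge W$. Since $\phi\ge0$,
\begin{equation}
\overline{\int_0^{s_c}W\,\dd s}\le\phi(E_s)\le\frac{1}{qM_0^2}\left[\lambda^4\omega_*\left(1+\ln\frac{E_s}{\omega_*}\right)+\frac{2}{\lambda^2E_c}\right].
\end{equation}
The choice $E_c^3=2H/(q\lambda^2)$ gives Eq.\eqref{tail}. Numerically,
\begin{equation}
\sqrt{D(H_0)}\le2.7\times10^{-18}\lambda^{-5/3}+4.3\times10^{-27}\lambda^{1/2}\qquad(1\le\lambda\le10^7).
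\end{equation}
Eq.\eqref{tail} also keeps $\sqrt{D(H_0)}$ below $3\times10^{-18}$ up to $\lambda=10^{17}$, which covers the experimentally allowed range quoted in \cite{DGO}.

We can now average over the population. Jensen's inequality gives $\overline{|v|^{5/3}}\le(\overline{v^2})^{5/6}$. Combining this with Eq.\eqref{single}, the triangle inequality and the sum rule, we obtain our main result for the present-day recoil speed:
\begin{equation}
\boxed{\ \langle|v|\rangle\le\|v\|\le v_r\,a_*+\sqrt{D(H_0)}\ } \label{speed}
\end{equation}
For $1\le\lambda\le10^7$, Eq.\eqref{astar} turns this into
\begin{equation}
\|v\|\le\begin{cases}2.0\times10^{-15}\,\lambda^{-2/5}, & \text{remnants in place by }a=10^{-8},\\[2pt]
2.4\times10^{-12}\,\lambda^{-2/5}, & \text{remnants in place by today.}\end{cases} \label{numbers}
\end{equation}

For the same kick, the first line improves on the bound of \cite{LP} by the factor $a_{\rm BBN}/a_*\approx2.5\times10^4\lambda^{-3/5}$. The BBN bound becomes the stronger one only for $\lambda\gtrsim2\times10^7$. The second line allows holes that are passing the temperature peak now, as contemplated in \cite{DGO}. By Markov's inequality, the fraction of remnants with recoil speed above $V$ is at most $(\|v\|/V)^{5/3}$. For $V=218$ km/s and any $1\le\lambda\le10^{17}$, Eq.\eqref{speed} limits this fraction to
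\begin{equation}
\left(\frac{2.4\times10^{-12}}{7.3\times10^{-4}}\right)^{5/3}<10^{-14}.
\end{equation}
Thus no choice of $\lambda$ in this range makes the recoil speed of the dark matter equal to its Galactic speed.

Let us check how close Eq.\eqref{speed} is to equality. Take $M_i\gg M_0$, the Schwarzschild law, a decelerating expansion before $t_e$, and a weighted mean quantum energy $\kappa T$. Let $\mathbf U:=\sum\eta_k\mathbf n_k$ be the total kick in the absence of expansion, and consider the mean square of $\mathbf v-a_e\mathbf U$ today. Quanta emitted after $t_e$ contribute at most $D(H_0)$. For earlier quanta the concavity of $a(t)$ gives $1-a(t_k)/a_e\le(M/M_i)^3$, so they contribute at most
\begin{equation}
a_e^2\int_0^{M_i}\frac{\kappa}{8\pi M^3}\left(\frac{M}{M_i}\right)^6\dd M=\frac{\kappa a_e^2}{32\pi M_i^2}.
\end{equation}
Therefore $\|v\|=\|U\|\,\|a_e\|$, up to a relative error $O(M_0/M_i)$ and an absolute error $\sqrt{D(H_0)}$.

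For $\lambda\gg1$ there are many quanta, and $\mathbf U$ is Gaussian with mean square $\kappa\int_{M_0}^\infty T\,\dd M/M^2$. The norm $\|U\|$ is then $0.975$ times the root mean square. For $r\ge r_m$ the ratio $rg'/g$ decreases from $0.105$, so $8\pi MT\ge0.89$. The range $M\ge M_m$ alone thus gives $\overline{U^2}\ge0.89\kappa/(16\pi M_m^2)$, and hence $\|U\|\ge0.12/\lambda$. If the holes reheat the Standard Model plasma, it follows that
\begin{equation}
5\times10^{-16}\,\lambda^{-2/5}\lesssim\|v\|\lesssim2\times10^{-15}\,\lambda^{-2/5} \label{twosided}
\end{equation}
for every such mass function.

Structure formation depends on the comoving distance traveled by a remnant, $\ell:=\int_{t_e}^{t_0}|v|\,\dd t/a$. We take $a_1=10^{-8}$. For this step only, we also suppose that all the holes have formed, at sub-Planckian density, before the first one reaches $M_s$. Then $nM_0/a_e^3\le1$, so $\ln(1/a_e)\le\Lambda:=95$. Moreover $H\ge H_0\Omega_c^{1/2}a^{-3/2}$ after $t_e$. Integrating the square root of Eq.\eqref{single} with $\dd t=a\,\dd a/h$ gives
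\begin{equation}
\left(\overline{\ell^2}\right)^{1/2}\le v_r\Lambda\frac{a_e}{h_e}
+\frac{1}{H_0}\left[4\sqrt{d_1}\,\Omega_c^{-1/4}e^{\Lambda/4}+\sqrt{d_2}\,\Omega_c^{-1/3}\Lambda\right], \label{ell}
\end{equation}
where $d_1$ and $d_2$ are the two terms in the bound \eqref{tail} on $D(H_0)$. The last term of Eq.\eqref{ell} is below $0.01$ pc for $1\le\lambda\le10^7$.

The first term needs care, because later entropy injection can make $h_e$ much smaller than $h_1$. Define
\begin{equation}
Y(x):=K\left\langle a_e^{5/3}h_e^{-1/3}\,\mathbf 1_{h_e\le x}\right\rangle .
\end{equation}
The holes counted here make their whole contribution to $y$ while $h\le x$. Eqs.\eqref{budget} and \eqref{cost} therefore give $Y(x)\le x^2$, and
\begin{equation}
K\left\langle\left(\frac{a_e}{h_e}\right)^{5/3}\right\rangle=\int_0^{h_1}\frac{\dd Y}{x^{4/3}}
=\frac{Y(h_1)}{h_1^{4/3}}+\frac43\int_0^{h_1}\frac{Y\,\dd x}{x^{7/3}}\le3h_1^{2/3}.
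\end{equation}
That is, $\|a_e/h_e\|\le3^{3/5}a_*/h_1$ for every allowed history. With $1/h_1=4.6\times10^{11}$ pc,
\begin{equation}
\|\ell\|\le\left(0.17\,\lambda^{-2/5}+0.01\right)\text{pc}\qquad(1\le\lambda\le10^7). \label{fs}
\end{equation}
For comparison, a remnant kicked at BBN travels $v_ra_{\rm BBN}\ln(4a_{\rm eq}/a_{\rm BBN})/h_1\approx350\lambda^{-1}$ pc, where $a_{\rm eq}$ marks matter--radiation equality.

Finally, a term like $D$ cannot be omitted from Eq.\eqref{single}. In the Appendix we solve a model of the late emission that obeys (e), and find
\begin{equation}
\left(\overline{v^2}\right)^{1/2}\propto\lambda^{-5/3}\,t^{-1/3}
\end{equation}
at late times. This matches the second term of Eq.\eqref{tail}. It is slower than $1/a$ in both the radiation and matter eras, so the recoil is eventually set by the most recent quanta.

\section{Conclusion: Remnants Abundant Enough to Be the Dark Matter Are Cold}

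A black hole that evaporates late must have been heavy for a long time, and must have released a large amount of radiation. The sum rule \eqref{rule} makes this quantitative for any mass function and any expansion history with $p\le\rho/3$. It leads to the speed bound \eqref{numbers} and to the free-streaming bound \eqref{fs}. For Planck-scale non-commutativity these improve on the BBN argument by four and three orders of magnitude, respectively.

In particular, recoil does not select $\lambda\sim10^2$. The idea of \cite{DGO} that the dark matter velocity encodes the non-commutative scale does survive in a different form. If the black holes reheated the Universe, Eq.\eqref{twosided} relates the two for every mass function, although the speeds are far too small to be measured at present.

Our results concern only the velocity due to Hawking recoil, and do not include gravitational infall or mergers. Condition (e) is an assumption about the emission. It requires a light field whose absorption cross section does not vanish at low frequency. If the last quanta are more strongly suppressed, Eqs.\eqref{rule} and \eqref{speed} still hold, but $D$ must be recomputed and may dominate. For $\lambda\approx1$ the value of $v_r$ is an extrapolation of semiclassical physics, as it is in \cite{Kovacik,DGO}.

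The sum rule itself does not depend on the final stage. If evaporation ends abruptly, as in models with a generalized uncertainty principle \cite{ACS}, the final momentum simply redshifts as $1/a$, even when it is relativistic. The extreme case of \cite{LP}, a final momentum equal to $M_0$, then gives $\|v\|\le6.7\times10^{-15}M_0^{3/5}$ for remnants in place by $a=10^{-8}$.

\section*{Appendix}
\setcounter{subsection}{0}

\subsection{Models with $\alpha=1$, $\alpha=3$ and Asymptotic Safety}

The leading term of Eq.\eqref{speed} depends on the model only through $M_0$ and $T_m$. For $a_1=10^{-8}$,
\begin{equation}
v_ra_*=6.7\times10^{-15}\sqrt{\kappa T_m}\,M_0^{1/10}.
\end{equation}
Table \ref{tab} lists the results for the profiles $\rho\propto\exp[-(r/\alpha\lambda)^\alpha]$ and for the asymptotically safe metric of \cite{DGO}. For the latter, $\lambda^2$ stands for the parameter called $\omega$ there. In each case the temperature at $M_s=10\lambda$ is within $2\%$ of the Schwarzschild value. Since $a_*\propto\xi^{-1/5}$, this difference is unimportant.

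\begin{table}[h]
\begin{tabular}{lccccc}
\hline
Model & $M_0/\lambda$ & $\lambda T_m$ & $\lambda v_r$ & $\lambda^{-3/5}a_*$ & $\lambda^{2/5}v_ra_*$\\
\hline
$\alpha=1$ & 2.575 & 0.00960 & 0.137 & $1.2\times10^{-14}$ & $1.6\times10^{-15}$\\
$\alpha=2$ & 1.904 & 0.01493 & 0.198 & $9.8\times10^{-15}$ & $2.0\times10^{-15}$\\
$\alpha=3$ & 2.185 & 0.01401 & 0.179 & $1.1\times10^{-14}$ & $1.9\times10^{-15}$\\
Asymptotic safety & 2.214 & 0.01050 & 0.154 & $1.1\times10^{-14}$ & $1.7\times10^{-15}$\\
\hline
\end{tabular}
\caption{Recoil bounds for $\kappa=5$. The values of $M_0$ and $T_m$ are from \cite{DGO}, except for $M_0$ at $\alpha=2$.}\label{tab}
\end{table}

\subsection{Model with Exactly Solvable Late Emission}

Suppose that below some $E_1\ll M_0$ the hole emits quanta at the rate $3\beta\omega^2\dd\omega$, for $0<\omega<E$. This is phase space with a constant cross section $\sigma=6\pi^2\beta$, cut off by energy conservation. Such self-similar processes are familiar from fragmentation theory \cite{Filippov}. The generator maps $E^\nu$ to $-\beta\Phi(\nu)E^{\nu+3}$, where
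\begin{equation}
\Phi(\nu)=1-3\int_0^1x^2(1-x)^\nu\dd x=\frac{\nu\,[(\nu+3)^2+2]}{(\nu+1)(\nu+2)(\nu+3)}.
\end{equation}
The total rate is at most $\beta E_1^3$, so the exponential series of the generator converges. Put $j=\nu/3$ and $z=\sqrt2/3$. At a time $s$ after starting from $E_1$,
\begin{equation}
\overline{E^\nu}=E_1^\nu\sum_{N=0}^\infty\frac{(-\beta E_1^3s)^N}{N!}\prod_{l=0}^{N-1}\Phi(\nu+3l)
=E_1^\nu\,{}_3F_3\!\left(\begin{matrix}j,\ j+1+iz,\ j+1-iz\\ j+\frac13,\ j+\frac23,\ j+1\end{matrix};\,-\beta E_1^3s\right).
\end{equation}
At large $s$ the leading term comes from the upper parameter with the smallest real part (Sec.~16.11 of \cite{DLMF}):
\begin{equation}
\overline{E^\nu}\simeq\frac{\Gamma(j+\frac13)\Gamma(j+\frac23)\Gamma(j+1)}{\Gamma(\frac13)\Gamma(\frac23)}
\left|\frac{\Gamma(1+iz)}{\Gamma(j+1+iz)}\right|^2(\beta s)^{-j}.
\end{equation}
In particular $\overline{E^5}\simeq\frac{40}{243}\mathcal G\,(\beta s)^{-5/3}$, where $\mathcal G:=|\Gamma(1+iz)/\Gamma(\frac53+iz)|^2\approx1.04$.

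To leading order in $E_1/M_0$ we have $\eta=\omega/M_0$, so $\overline{\sum\eta_k^2}$ grows at the rate $3\beta\overline{E^5}/(5M_0^2)$. For $a\propto t^b$ with $b>1/3$, Eq.\eqref{walk} gives
\begin{equation}
\overline{v^2}(t)=\frac{3\beta}{5M_0^2}\int^t\left(\frac{t'}{t}\right)^{2b}\overline{E^5}\,\dd t'+O(a^{-2})
\simeq\frac{4\mathcal G}{27(3b-1)}\,\frac{(\beta t)^{-2/3}}{M_0^2}.
\end{equation}
This is independent of $M_i$ and $E_1$. With $\sigma=4\pi r_0^2$, $b=2/3$ and $t=8\times10^{60}$, the root mean square speed is about $8\times10^{-22}\lambda^{-5/3}$. For $\lambda=1$ and $M_i=1$ g the redshifted main kick is below $10^{-24}$, so in that case the late quanta dominate.

\subsection{Model with a Stiff Era}

Let us weaken (a) to $p\le\rho$ before $a_1=a_{\rm BBN}$, and suppose that the remnants are in place by then. The quantity $\hat h:=a^3H$ obeys
\begin{equation}
\frac{\dd\hat h^2}{\dd a}=8\pi a^5(\rho-p)\ge8\pi a^2n\langle m\rangle .
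\end{equation}
It is nondecreasing, so $t_e-t\ge(a_e^3-a^3)/(3\hat h_1)$. Using (b) and $\int_0^{a_e}a^2(a_e^3-a^3)^{1/3}\dd a=a_e^4/4$, and again dropping $\epsilon$, we find $\hat h_1^{7/3}\ge2\pi n\xi^{1/3}\langle a_e^4\rangle$. Since $\hat h_1\le a_1H_0\sqrt{\Omega_r}$,
\begin{equation}
\langle a_e^4\rangle\le\frac43\left(\frac32\right)^{1/3}B\,a_*^{5/3}a_{\rm BBN}^{7/3},
\end{equation}
with $a_*$ from the first line of Eq.\eqref{astar}. For the Gaussian model, $\langle a_e^4\rangle^{1/4}\le4\times10^{-12}\lambda^{1/4}$. At $\lambda=1$ this is still sixty times smaller than $a_{\rm BBN}$.

\begin{thebibliography}{99}
\bibitem{MacGibbon} J. H. MacGibbon, Nature \textbf{329}, 308 (1987).
\bibitem{NSS} P. Nicolini, A. Smailagic and E. Spallucci, Phys. Lett. B \textbf{632}, 547 (2006).
\bibitem{Page80} D. N. Page, Phys. Rev. Lett. \textbf{44}, 301 (1980).
\bibitem{NVW} Y. Nomura, J. Varela and S. J. Weinberg, Phys. Rev. D \textbf{87}, 084050 (2013), arXiv:1210.6348.
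\bibitem{Kovacik} S. Kov\'a\v{c}ik, ``Hawking-Radiation Recoil of Microscopic Black Holes,'' arXiv:2102.06517.
\bibitem{DGO} S. Di Gennaro and Y. C. Ong, ``Feasibility of Primordial Black Hole Remnants as Dark Matter in View of Hawking Radiation Recoil,'' arXiv:2104.08919.
\bibitem{LP} B. V. Lehmann and S. Profumo, ``Black hole remnants are not too fast to be dark matter,'' arXiv:2105.01627.
\bibitem{Ghosh} N. R. Ghosh, ``Stochastic Supertranslation Memory of Evaporating Black Holes,'' arXiv:2612.18332.
\bibitem{CGL} B. J. Carr, J. H. Gilbert and J. E. Lidsey, ``Black Hole Relics and Inflation: Limits on Blue Perturbation Spectra,'' arXiv:astro-ph/9405027.
\bibitem{CKSY} B. J. Carr, K. Kohri, Y. Sendouda and J. Yokoyama, Phys. Rev. D \textbf{81}, 104019 (2010), arXiv:0912.5297.
\bibitem{DCV} A. Dierckx, S. Clesse and F. Vidotto, ``Signatures of loop quantum gravity in primordial black hole cosmologies,'' arXiv:2605.28953.
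\bibitem{CRTVV} B. Carr, M. Raidal, T. Tenkanen, V. Vaskonen and H. Veerm\"ae, ``Primordial black hole constraints for extended mass functions,'' arXiv:1705.05567.
\bibitem{stasis} K. R. Dienes, L. Heurtier, F. Huang, D. Kim, T. M. P. Tait and B. Thomas, ``Primordial Black Holes Place the Universe in Stasis,'' arXiv:2212.01369.
\bibitem{Planck} N. Aghanim \emph{et al.} (Planck), Astron. Astrophys. \textbf{641}, A6 (2020), arXiv:1807.06209.
\bibitem{HKM} D. Hooper, G. Krnjaic and S. D. McDermott, ``Dark Radiation and Superheavy Dark Matter from Black Hole Domination,'' arXiv:1905.01301.
\bibitem{Page76} D. N. Page, Phys. Rev. D \textbf{13}, 198 (1976).
\bibitem{Preskill} J. Preskill, P. Schwarz, A. Shapere, S. Trivedi and F. Wilczek, Mod. Phys. Lett. A \textbf{6}, 2353 (1991).
\bibitem{BK} Y. Bai and M. Korwar, ``Near-Extremal Charged Black Holes: Greybody Factors and Evolution,'' arXiv:2301.07739.
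\bibitem{BIPU} A. R. Brown, L. V. Iliesiu, G. Penington and M. Usatyuk, ``The evaporation of charged black holes,'' arXiv:2411.03447.
\bibitem{ACS} R. J. Adler, P. Chen and D. I. Santiago, Gen. Rel. Grav. \textbf{33}, 2101 (2001), arXiv:gr-qc/0106080.
\bibitem{Filippov} A. F. Filippov, Theory Probab. Appl. \textbf{6}, 275 (1961).
\bibitem{DLMF} NIST Digital Library of Mathematical Functions, \url{https://dlmf.nist.gov}.
\end{thebibliography}

\end{document}
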